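\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal efficiency of the Brownian heat engine at given barrier height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how close an inertial B\"uttiker-Landauer engine can come to Carnot efficiency $\eta_C$. In the linear response regime of the Kramers equation, we optimize over all periodic potentials of height at most $Vk_BT$ and over all temperature profiles, masses, frictions and loads. For $V\ge50$ the supremum of the efficiency is exactly $\eta_C(M-1)/(M+1)$, with $M=\sqrt{1+V^2/2}$. For lower barriers we bound it from both sides. The loss is traced to a sharp inequality that holds in every potential: the thermal conductance of the particle is at least $k_B^2T/2$ times its particle conductance.
\end{abstract}
\maketitle

What is the highest efficiency that a Brownian heat engine can be designed to reach? For a cyclic engine the answer is Carnot's, because the working substance meets one bath at a time. An autonomous engine is exposed to all of its baths at once, and the fluctuations that drive it also conduct heat. The classic example is Feynman's ratchet \cite{Feynman}. The simplest is that of B\"uttiker \cite{Buttiker} and Landauer \cite{Landauer}, in which one particle climbs a tilted periodic potential under a periodic temperature field.

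Parrondo and Espa\~nol \cite{Parrondo} and Sekimoto \cite{Sekimoto} found that this conduction makes Feynman's ratchet irreversible. The B\"uttiker-Landauer engine reaches Carnot efficiency if its momentum is assumed to stay in equilibrium \cite{Matsuo}, but Der\'enyi and Astumian \cite{DA} noted that kinetic energy is carried across the temperature boundaries. Hondou and Sekimoto \cite{HS} derived from the Kramers equation that this leak grows as $m^{-1/2}$ for small mass $m$. They concluded that Carnot efficiency is out of reach, and asked whether some principle fixes the optimal efficiency. Simulations confirmed their scaling \cite{BK}, and trials of several potentials and temperature profiles gave only marginal gains \cite{Benjamin}. For smooth profiles the leak survives as the entropic anomaly of Celani {\it et al.} \cite{Celani}. Systematic optimizations over the potential \cite{Berger} and over the temperature \cite{Taye} have used the overdamped equation, which omits the leak. Trade-off relations between power and efficiency \cite{Tradeoff} include inertia, but they set no ceiling below $\eta_C$ when the power is left free.

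To find the ceiling one must allow the potential and the temperature to vary on the scale of the thermalization length, where no expansion around local equilibrium is available. We do so here for a small temperature difference. We first reduce the optimization over temperature and load to a comparison of two resistances. We then bound their ratio for all potentials of a given height, and finally construct engines that saturate the bound. The outcome is Eqs.~(\ref{main}) and (\ref{allV}).

Consider a particle of mass $m$ and friction constant $\gamma$ in the potential $U(q)+gq$. The function $U$ is smooth and has period $L$. The temperature $T(q)$ has the same period, lies between $T_c$ and $T_h$, and may have steps. We measure energy in units of $k_BT_c$, time in units of $m/\gamma$, and length in units of $l_{th}=\sqrt{mk_BT_c}/\gamma$. Mass and friction then enter only through the period $\Lambda=L/l_{th}$. The only restriction on the shape of the potential is
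\begin{equation}
0\le U(q)\le V .
\label{height}
\end{equation}
Write $T(q)/T_c=1+\tau(q)$, with $0\le\tau\le\Delta=(T_h-T_c)/T_c$. The stationary Kramers equation is
\begin{equation}
p\,\partial_q\rho-(U'+g)\,\partial_p\rho=\partial_p\left[p\rho+(1+\tau)\,\partial_p\rho\right].
\end{equation}
Put $E=p^2/2+U$ and $\rho=\rho_0(1+f)$, where $\rho_0=e^{-E}/2$. The normalization of $\rho_0$ cancels in all the results. To first order in $g$ and $\tau$,
\begin{equation}
Af+gp=(\partial_p-p)(\partial_pf-\tau p),\qquad A=p\,\partial_q-U'\partial_p .
\label{lin}
\end{equation}
This linearization is our only approximation. Equation (\ref{lin}) has a periodic solution, unique up to a constant \cite{Exist}.

The particle current and the energy current are
\begin{equation}
J=\int\rho_0\,pf\,dp,\qquad h(q)=\int\rho_0\,pEf\,dp .
\label{Jh}
\end{equation}
The work per period is $W=g\Lambda$, and the power is $P=WJ$. The heat absorbed per unit time and length is $\int(1+\tau-p^2)\rho\,dp$ \cite{HS}, which by Eq.~(\ref{lin}) equals $h'(q)$. We define the heat input and the efficiency by
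\begin{equation}
Q=\sup_\theta\int_{\tau(q)>\theta}h'\,dq,\qquad \eta=P/Q ,
\end{equation}
where integrals over $q$ extend over one period. For an engine with two baths, $Q$ is the net heat taken from the hot one. One could instead charge the engine for all the heat absorbed anywhere, $Q_+=\int\max(h',0)\,dq\ge Q$. We prove the upper bound with $Q$ and attain it with $Q_+$, so the choice does not matter. To the present order $\eta_C=\Delta$. We denote by $\eta^*(V)$ the supremum of $\eta$ over $U$, $\tau$, $\Lambda$ and $W$, subject to Eq.~(\ref{height}) and $P>0$.

We begin by giving the dissipation a geometric form. Let $[F]=\iint\rho_0F\,dq\,dp$. Split $f=u+v$ into parts odd and even in $p$, and set $b=\partial_pv-\tau p$. Equation (\ref{lin}) becomes
\begin{equation}
Au=(\partial_p-p)b,\qquad Av+gp=(\partial_p-p)\partial_pu .
\label{parity}
\end{equation}
Call a {\em flow} any periodic pair $X=(u,b)$, odd in $p$, that has finite norm
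\begin{equation}
\|X\|^2=\left[(\partial_pu)^2+b^2\right]
\end{equation}
and obeys the first of Eqs.~(\ref{parity}) in the weak form
\begin{equation}
[uA\chi]=[b\,\partial_p\chi] .
\label{weak}
\end{equation}
Here $\chi$ is any smooth periodic function that grows, with its derivatives, at most polynomially in $p$. Since $[u^2]\le[(\partial_pu)^2]$ by the Gaussian Poincar\'e inequality, the flows form a Hilbert space. Every flow has currents $J$ and $h$, given by Eq.~(\ref{Jh}) with $u$ in place of $f$. Test functions of the forms $\chi(q)$ and $\chi(q)E$ show that $J$ is constant and that $h'=-\int\rho_0\,pb\,dp$.

Let $X$ be the stationary flow for given $W$ and $\tau$, and let $\tilde X$ be any flow. The second of Eqs.~(\ref{parity}), together with Eq.~(\ref{weak}) for $\tilde X$, gives $[\partial_pu\,\partial_p\tilde u]=-[\tilde b\,\partial_pv]-W\tilde J$. Adding $[b\tilde b]$, we obtain
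\begin{equation}
(X,\tilde X)=-W\tilde J+\int\tau\,\tilde h'\,dq .
\label{recip}
\end{equation}
The choice $\tilde X=X$ identifies $\sigma=\|X\|^2$ as the rate of entropy production, and yields
\begin{equation}
P+\sigma=\int\tau h'\,dq=\int_0^\Delta d\theta\int_{\tau>\theta}h'\,dq\le\eta_CQ .
\label{second}
\end{equation}

Two flows of unit particle current play a special role. The first, $X_0$, is the stationary flow at $\tau=0$ driven by $W=-R$, which defines the isothermal resistance $R>0$. By Eq.~(\ref{recip}),
\begin{equation}
(X_0,\tilde X)=R\tilde J,\qquad \|X_0\|^2=R .
\label{iso}
\end{equation}
The second, $X_1$, has the least norm among the flows with $J=1$ that exchange no heat anywhere, $h'\equiv0$. Such flows are constructed below. We call $R_{ad}=\|X_1\|^2$ the adiabatic resistance, and put $M_U=\sqrt{R_{ad}/R}$.

For any stationary flow, Eqs.~(\ref{recip}) and (\ref{iso}) give $W=-(X,X_1)$ and $J=(X,X_0)/R$. The unit vectors $n_i=X_i/\|X_i\|$ satisfy $(n_0,n_1)=1/M_U$. Hence
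\begin{equation}
P=-M_U(X,n_0)(X,n_1)\le\frac{M_U}{4}(X,n_0-n_1)^2\le\frac{M_U-1}{2}\,\sigma .
\label{Psigma}
\end{equation}
The last constant is the best possible for each $U$ and $\Lambda$ \cite{Dense}. With Eq.~(\ref{second}), we find that every temperature profile and load obey
\begin{equation}
\frac{\eta}{\eta_C}\le\frac{P}{P+\sigma}\le\frac{M_U-1}{M_U+1} .
\label{principle}
\end{equation}
This is a kinetic counterpart of Harman's relation $1+ZT=R_{ad}/R$ for thermoelectric materials \cite{Harman}. Its use is that any trial flow bounds $R_{ad}$ from above, as in Thomson's principle \cite{Thomson}. We therefore seek a way of turning $X_0$, which is not known explicitly, into a flow with constant $h$.

For this purpose we take the energy as a variable \cite{Risken}. For $p>0$ write $u=\phi(q,E)$ and $b=\beta(q,E)$, and extend both by zero to $E<U(q)$. Define
\begin{equation}
x=E-U(q),\qquad \xi=\partial_E\phi,\qquad \langle F\rangle=\int_U^\infty e^{-E}F\,dE,\qquad |F|_\pm^2=\langle x^{\pm1/2}F^2\rangle .
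\end{equation}
Note that $|\langle FG\rangle|\le|F|_+|G|_-$. Since $dp=dE/\sqrt{2x}$,
\begin{equation}
J=\langle\phi\rangle,\qquad h=\langle E\phi\rangle,\qquad
\|X\|^2=\int\left(\sqrt2\,|\xi|_+^2+\frac{|\beta|_-^2}{\sqrt2}\right)dq .
\label{normE}
\end{equation}
Only test functions even in $p$ contribute to Eq.~(\ref{weak}), and these are smooth functions of $(q,E)$. Thus Eq.~(\ref{weak}) is equivalent to $\partial_q\phi=(\partial_E-1)\beta$, in the sense of distributions on the whole $(q,E)$ cylinder. We write this as
\begin{equation}
\partial_qI\phi=S\beta,\qquad (IF)(E)=\int_{-\infty}^EF(E')\,dE',\qquad S=1-I .
\label{cont}
\end{equation}
The force no longer appears. The potential enters only through the norms and through the requirement that $\phi$ and $\beta$ vanish below $U(q)$. Integration by parts gives
\begin{equation}
\langle IF\rangle=\langle F\rangle,\qquad\langle SF\rangle=0,\qquad\langle E\,SF\rangle=-\langle F\rangle .
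\label{moments}
\end{equation}

The operator $S$ is a weighted shift in both norms. It multiplies the Laplace transform in $x$, with variable $s$, by $1-1/s$. Therefore $S^nx^\alpha=n!\,\Gamma(\alpha+1)\,x^\alpha L_n^{(\alpha)}(x)/\Gamma(n+\alpha+1)$, where $L_n^{(\alpha)}$ are the Laguerre polynomials. These functions form an orthogonal basis for the weight $x^{-\alpha}e^{-x}$, with squared norms proportional to $n!/\Gamma(n+\alpha+1)$. The case $\alpha=1/2$ gives
\begin{equation}
|SF|_-\le|F|_-,\qquad |IF|_-\le2|F|_- .
\label{minus}
\end{equation}
The case $\alpha=-1/2$ gives an orthonormal basis $e_0,e_1,\dots$ for $|\cdot|_+$ with
\begin{equation}
Se_n=\sqrt{\frac{2n+2}{2n+1}}\;e_{n+1} .
\label{shift}
\end{equation}
So $S$ has norm $\sqrt2$, but only $2/\sqrt3$ on the complement of $e_0$. Explicitly, $e_0=x^{-1/2}/\nu$ and $e_1=(x^{-1/2}-2x^{1/2})/(\sqrt2\,\nu)$, with $\nu^2=\sqrt\pi\,e^{-U}$. If $\xi=\sum c_ne_n$, then
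\begin{equation}
J=\langle\xi\rangle=\nu c_0,\qquad
h=\langle(E+1)\xi\rangle=\nu\left\{\left(U+\tfrac32\right)c_0-c_1/\sqrt2\right\}.
\label{c01}
\end{equation}

A lower bound on the kinetic heat leak follows at once. Suppose, for this paragraph only, that $\tau$ is smooth and rises by $\delta$ in each period, so that $f-\tau E$ is periodic. The derivation of Eq.~(\ref{recip}), with $v-\tau E$ in place of $v$, gives $(X,\tilde X)=-W\tilde J-\int\tau'\tilde h\,dq$. Apply $S$ to both components of $X_0$. By Eqs.~(\ref{cont})--(\ref{shift}) the result is a flow $\tilde X$ with $\tilde J=0$, $\tilde h=-1$ and $\|\tilde X\|^2\le2R$. It is orthogonal to $X_0$, and $(X,\tilde X)=\delta$. Bessel's inequality then gives
\begin{equation}
\sigma\ge RJ^2+\frac{\delta^2}{2R} .
\label{WF}
\end{equation}
Equality holds for constant $U$ and linear $\tau$, since then $b=0$ and $u$ is a combination of $p$ and $p^3$. For $J=0$ and a uniform gradient, $\sigma$ is $|\delta|$ times the mean heat current. In physical units, therefore, the thermal conductance is at least $k_B^2T/2$ times the particle conductance $1/R$. The value $1/2$ is known for slowly varying fields \cite{Celani}. Equation (\ref{WF}) shows that no potential, of any height or fineness, can lower it.

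We return to periodic $\tau$ and construct the adiabatic trial flow. The idea is to make the current carry the same mean energy, $V/2+3/2$, at every point. Let $y=E-V$ and $y_+=\max(y,0)$, and let $1_<$ and $1_>$ be the indicators of $E<V$ and $E>V$. Introduce
\begin{equation}
w=\min(E,V)-\frac V2,\qquad
\Pi F=y_+^{1/2}\,\frac{\langle y_+F\rangle}{\langle y_+^{3/2}\rangle},\qquad
r_s=y_+(1-\Pi)(y_++s)^{1/2}\quad(s\ge0).
\end{equation}
Here $\Pi$ is a projection of rank one, $\langle y_+^{3/2}\rangle=e^{-V}\Gamma(5/2)$, $\langle r_s\rangle=0$ and $r_0=0$. Given any flow, put
\begin{equation}
\tilde\phi=\phi+S\psi,\qquad
\psi=w\phi-\tfrac32I\phi+y_+\Pi\phi+\lambda\,r_V .
\label{trial}
\end{equation}
We take $\lambda=\frac{15}{4}(I^2\phi)|_{E=1}$ if $V\ge50$, and $\lambda=0$ otherwise. The last term is exponentially small, but it is needed for an exact result. Because $U\le V$, every term vanishes below $U(q)$. Since $w+y_+=E-V/2$, Eq.~(\ref{moments}) gives
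\begin{equation}
\tilde J=J,\qquad\tilde h=h-\langle\psi\rangle=\left(\tfrac V2+\tfrac32\right)J .
\label{const}
\end{equation}

To find the second component, set $\Phi=I\phi$. Integration by parts gives $I\psi=K\Phi$, where
\begin{equation}
K\Phi=w\Phi-I\left\{\left(\tfrac32+1_<\right)\Phi\right\}
+\frac25\,y_+^{5/2}\,\frac{\langle(y_+-1_>)\Phi\rangle}{\langle y_+^{3/2}\rangle}
+\frac{15}{4}(I\Phi)|_{E=1}\,Ir_V ,
\label{K}
\end{equation}
with the last term omitted for $V<50$. The operator $K$ is independent of $q$ and is bounded on $L^1((1+E)e^{-E}dE)$ over $E>0$, so it commutes with $\partial_q$. Hence $\partial_qI\tilde\phi=S\beta+SKS\beta$, and Eq.~(\ref{cont}) holds with
\begin{equation}
\tilde\beta=\beta+KS\beta .
\end{equation}

We now estimate $\tilde\beta$ and $\tilde\xi=\partial_E\tilde\phi$ at fixed $q$. Put
\begin{equation}
d=V-U,\qquad a=U-\tfrac V2,\qquad M=\sqrt{1+V^2/2},
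\end{equation}
so that $x=y+d$ and $1+2a^2=M^2-2Ud$. The function $(d+y)^{1/2}$ is concave in $y$, and $(d+y)^{-1/2}$ is concave in $1/y$. Jensen's inequality therefore gives, for $k>0$,
\begin{equation}
\begin{gathered}
|y_+^{k/2}|_+^2\le e^{-V}\Gamma(k+1)\sqrt{d+k+1},\qquad
|y_+^{k/2}|_-^2\le\frac{e^{-V}\Gamma(k+1)}{\sqrt{d+k}},\\
|y_+-1_>|_+^2\le e^{-V}\sqrt{d+3}.
\end{gathered}
\label{jensen}
\end{equation}
In the norm $|\cdot|_-$, the first three terms of $K$ are bounded by $V/2$, by $5$, and by $\frac25\sqrt{120}/\Gamma(5/2)<3.297$. The fourth is below $10^{-6}$ \cite{Tiny}. Thus
\begin{equation}
|\tilde\beta|_-\le\left(\tfrac V2+9.3\right)|\beta|_- .
\label{even}
\end{equation}

For the first component, write $\tilde\xi=\xi+SZ\xi$, where
\begin{equation}
Z\xi=\partial_E\psi=w\xi-\tfrac12\,1_<\phi-\tfrac32(1-\Pi)(1_>\phi)+\lambda\,r_V' .
\label{Z}
\end{equation}
A prime on $r_s$ denotes $\partial_E$. Decompose $\xi=c_0e_0+\xi_\perp$, and consider $\xi_\perp$ first. By Eq.~(\ref{jensen}), the norm of $\Pi$ in $|\cdot|_+$ is at most $\sqrt2/\Gamma(5/2)<1.064$. A projection of rank one has the same norm as its complement, so this also bounds $1-\Pi$. The second and third terms of Eq.~(\ref{Z}) act on, and are supported in, disjoint ranges of $E$. Their sum therefore has norm at most $1.596\,|\phi|_+$. For $\phi=I\xi_\perp=(1-S)\xi_\perp$, Eq.~(\ref{shift}) gives $|\phi|_+\le(1+2/\sqrt3)|\xi_\perp|_+$. Including the last term \cite{Tiny}, we get
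\begin{equation}
|Z\xi_\perp|_+\le\left(\tfrac V2+3.44\right)|\xi_\perp|_+ .
\label{perp}
\end{equation}

The vector $e_0$ needs more care, because nothing may be lost at $U=0$ or at $U=V$. For $\phi=Ie_0=2x^{1/2}/\nu$ we have $\frac32I\phi=x\phi$ and $w+y_+=x+a$. Consequently
\begin{equation}
Ze_0=a\,e_0+\omega,\qquad\omega=-\frac2\nu\left(r_d'-\lambda_U\,r_V'\right),
\label{omega}
\end{equation}
where $\lambda_U=(1-U)_+^{5/2}$ for $V\ge50$, and $\lambda_U=0$ otherwise. For $y>0$,
\[
r_s=y(y+s)^{1/2}-C_s\,y^{3/2},\qquad C_s=\frac{1}{\Gamma(5/2)}\int_0^\infty y(y+s)^{1/2}e^{-y}dy .
\]
Since $0\le dC_s/ds\le1/3$, differentiation gives $-\frac12y^{1/2}\le\partial_sr_s'\le\frac12(y+s)^{-1/2}$. For $0\le s_1\le s_2$ and $s_2\ge d$, it follows that
\begin{equation}
|r_{s_2}'-r_{s_1}'|\le(s_2-s_1)\,\mu,\qquad\mu=\max\left\{(y+d)^{-1/2},\tfrac12y^{1/2}\right\}.
\label{mu}
\end{equation}
Bounding $\mu^2$ by the sum of the two squares, we have
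\[
\frac{4}{\nu^2}\,|1_>\mu|_+^2\le e^{-d}\left(4+\sqrt{(d+2)/\pi}\right)\le e^{-d}(4.8+0.2d)\equiv G(d).
\]
If $\lambda_U=0$, then $|\omega|_+^2\le d^2G(d)$. Otherwise $U<1$ and $1-\lambda_U\le5U/2$. Then Eq.~(\ref{mu}) gives $|r_d'-\lambda_Ur_V'|\le(U+\frac52UV)\mu\le3UV\mu$, and so $|\omega|_+^2\le9U^2V^2G(d)$. These estimates imply
\begin{equation}
|\omega|_+^2\le0.08\,Ud\qquad(V\ge50).
\label{small}
\end{equation}
Indeed, for $U\ge25$ we use $d\,G(d)\le4.8/e+0.8/e^2<2$. For $1\le U<25$ we have $d>25$, so $d\,G(d)<10^{-8}$. For $U<1$ we have $d>49$ and $V<d+1$, so $9V^2G(d)<10^{-8}$.

We can now assemble $\tilde\xi$. By Eqs.~(\ref{c01}) and (\ref{const}), its coefficients along $e_0$ and $e_1$ are exactly $c_0$ and $\sqrt2\,ac_0$. The rest of $\tilde\xi$ is bounded by Eqs.~(\ref{shift}), (\ref{perp}) and (\ref{omega}), which give
\begin{equation}
|\tilde\xi|_+^2\le(M^2-2Ud)\,c_0^2+
\left\{\frac{2}{\sqrt3}\,|\omega|_+|c_0|+\left(\frac{V}{\sqrt3}+5\right)|\xi_\perp|_+\right\}^2 .
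\label{odd}
\end{equation}
Let $V\ge50$. Then $V/\sqrt3+5\le0.96M$, and Eq.~(\ref{small}) gives $(2/\sqrt3)|\omega|_+\le0.24\sqrt{2Ud}$. Because $0.24^2+0.96^2<1$, the Schwarz inequality bounds the last square by $2Ud\,c_0^2+M^2|\xi_\perp|_+^2$. Hence $|\tilde\xi|_+\le M|\xi|_+$. The factor in Eq.~(\ref{even}) is also smaller than $M$. Applying the construction to $X_0$ and integrating over $q$, we find $R_{ad}\le M^2R$, that is,
\begin{equation}
M_U\le M\qquad(V\ge50).
\label{upper}
\end{equation}
For $V<50$ we have $|\omega|_+^2\le d^2G(d)<3$, and Eq.~(\ref{odd}) gives $|\tilde\xi|_+\le(M+7)|\xi|_+$. With Eq.~(\ref{even}), this yields $M_U\le M+10$.

It remains to show that the bound can be approached. Fix $W$, and fix smooth profiles $U$ and $\tau$ as functions of $z=q/\Lambda$. We take the overdamped limit $\epsilon=1/\Lambda\to0$, and primes on the profiles now denote $d/dz$. Expand $f=\sum f_n(z)\,{\rm He}_n(p)$ in Hermite polynomials. With $D=d/dz-U'$ and $f_{-1}=0$, Eq.~(\ref{lin}) reads
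\begin{equation}
\epsilon\left\{f_{n-1}'+(n+1)Df_{n+1}+W\delta_{n1}\right\}+nf_n=\tau\,\delta_{n2}.
\label{herm}
\end{equation}
As an approximate solution take $f_n=0$ for $n\ge5$, and
\begin{equation}
\begin{gathered}
f_0'=-D\tau-W-je^U,\qquad f_1=\epsilon je^U,\qquad f_3=-\epsilon\tau'/6,\\
f_2=\tau/2-\epsilon(f_1'+3Df_3)/2,\qquad f_4=-\epsilon f_3'/4 .
\end{gathered}
\end{equation}
The constant $j$ is fixed by the periodicity of $f_0$:
\begin{equation}
j\int_0^1e^Udz=\int_0^1\tau U'\,dz-W .
\label{j}
\end{equation}
Equation (\ref{herm}) is then satisfied except for residuals $O(\epsilon^3)$ at $n=1,3,5$. Let $\hat f$ be the error in $f$. Multiply its equation by $\rho_0\hat f$ and integrate over $z$ and $p$. The term with $A$ drops out. The residual has zero Gaussian mean at each $z$, so the Poincar\'e inequality gives $\partial_p\hat f=O(\epsilon^3)$ in $L^2(\rho_0\,dz\,dp)$. Both $J$ and the absorbed heat depend on $f$ only through moments of $\partial_pf$. Up to the common factor $\sqrt{\pi/2}$, we therefore have
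\begin{equation}
P=\epsilon jW+O(\epsilon^3),\qquad
Q_+=\epsilon\int_0^1\left\{jU'-\tfrac12\left(e^{-U}\tau'\right)'\right\}_+dz+O(\epsilon^2).
\label{PQ}
\end{equation}

We choose a period made of two flat legs and two short junctions. On the first leg, of length $\ell$, we set $U=0$ and let $\tau$ rise linearly. On the second, of length $\ell e^{-V}$, we set $U=V$ and let $\tau$ fall linearly. In the hot junction $\tau$ is concave, and $U$ climbs monotonically on a stretch where $\tau=\Delta$. In the cold junction $\tau$ is convex, and $U$ descends monotonically where $\tau=0$. For $j>0$ only the hot junction contributes to the integral in Eq.~(\ref{PQ}). After taking $\epsilon\to0$ we shrink the junctions. Then $Q_+/\epsilon\to jV+\Delta/\ell$, and Eq.~(\ref{j}) becomes $W=V\Delta-2\ell j$. In terms of $\kappa=\ell j/\Delta$, which is set by the load,
\begin{equation}
\frac{P}{\eta_CQ_+}\to\frac{\kappa(V-2\kappa)}{\kappa V+1} .
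\end{equation}
This is the efficiency of a thermocouple with matched legs \cite{Ioffe}. At $\kappa=(M-1)/V$ it equals $(M-1)/(M+1)$, for every $V>0$.

Combining this construction with Eqs.~(\ref{principle}) and (\ref{upper}), we arrive at our main result:
\begin{equation}
\eta^*(V)=\eta_C\,\frac{\sqrt{1+V^2/2}-1}{\sqrt{1+V^2/2}+1}\qquad(V\ge50).
\label{main}
\end{equation}
For every $V>0$ we have also shown that
\begin{equation}
1-\frac{2}{M+1}\le\frac{\eta^*(V)}{\eta_C}\le1-\frac{2}{M+11} .
\label{allV}
\end{equation}
The relative distance from Carnot efficiency is thus $2\sqrt2/V+O(V^{-2})$. The upper bounds contain neither the mass, nor the friction, nor any derivative of $U$ or $T$. They apply in particular to two baths with sharp boundaries, in the underdamped as well as the overdamped regime.

The same estimate controls the stalled state, on which the analysis of Ref.~\cite{HS} was centered. At the stall load $W_s$ the flow $X$ is orthogonal to $X_0$, so $W_s=-(X,X_1-X_0)$. Hence $W_s^2\le\sigma(R_{ad}-R)\le\sigma RV^2/2$ for $V\ge50$. At other loads $J=(W_s-W)/R$, so the maximum power is $P_{\max}=W_s^2/4R$. By Eq.~(\ref{second}), the heat that leaks through the stalled engine satisfies
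\begin{equation}
Q_{\rm stall}\ge\frac{8}{V^2}\,\frac{P_{\max}}{\eta_C}\qquad(V\ge50).
\end{equation}
The two-leg engine approaches equality. At a given barrier height, the leak can be removed only by giving up the power.

To summarize, the ratio of the adiabatic to the isothermal resistance sets the largest power that a B\"uttiker-Landauer engine can deliver per unit of dissipation. Maximizing this ratio over potentials gives the optimal efficiency, Eq.~(\ref{main}). Within linear response, this answers the question of Hondou and Sekimoto. Their conclusion that Carnot efficiency cannot be reached holds for every design of bounded height, with a gap that is now known exactly for high barriers. The overdamped limit, which ruins an engine with a fixed temperature step, is nevertheless where the optimum is approached once the temperature is graded. Structure on the scale $l_{th}$ cannot improve on Eq.~(\ref{main}).

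These results have three limitations. The threshold $V=50$ comes from simple estimates, and we have not determined the smallest barrier for which Eq.~(\ref{main}) holds. The optimal engines use intermediate temperatures, so for strictly two baths we claim only the upper bound. Finally, the limit of small temperature difference is taken before the optimization. The natural next question is whether Eq.~(\ref{WF}) has an equally sharp counterpart far from equilibrium.

\begin{thebibliography}{99}
\bibitem{Dense} By Eq.~(\ref{recip}), the flows orthogonal to all stationary flows are those with $J=0$ and $h'=0$. Both $X_0$ and $X_1$ are orthogonal to these. Hence $n_0-n_1$, which gives equality in Eq.~(\ref{Psigma}), is a limit of stationary flows. The condition $0\le\tau\le\Delta$ is met by adding a constant to $\tau$ and rescaling $(W,\tau)$. If $M_U=1$, take $W=0$.
\bibitem{Tiny} The terms containing $r_V$ are present only if $V\ge50$ and $U<1$, so that $d>49$. The Schwarz inequality gives $\frac{15}{4}\int_U^1|F|\,dE\le\frac{15}{4}\sqrt{2e}\,|F|_\pm\le9|F|_\pm$, which bounds their coefficients. By Eq.~(\ref{mu}), $|r_V'|\le V(1+y)$ and $|Ir_V|\le V(y^2/2+y^3/6)$ for $y>0$. Hence $|r_V'|_+$ and $|Ir_V|_-$ are at most $V^2e^{-V/2}<4\times10^{-8}$.
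\end{thebibliography}

\end{document}
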